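\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,geometry,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\E}{\mathbf{E}}
\renewcommand{\P}{\operatorname{\mathbf{P}}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\uT}{\underline{T}}
\newcommand{\oP}{o_{\mathbf{P}}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title[Sharp conditions for last progeny modified branching random walks]{Necessary and Sufficient Conditions for the Extremal Process of Last Progeny Modified Branching Random Walks}
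\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a branching random walk whose particles of generation $n$ are displaced by i.i.d.\ variables with tail $L(x)\e^{-\theta x}$, where $L$ is regularly varying with index $\alpha$. For critical $\theta$, Ghosh and Mallein found the limit of the extremal process when $\alpha\in(-2,0)$. We treat every $\alpha\in\R$. For $\alpha>-2$, their conclusion holds if and only if the reproduction law satisfies an explicit truncated moment condition, which is automatic for $\alpha<2$. When it fails, large families shift the extremal process. We compute this shift whenever it is bounded, and in a range of cases where it is not. We also locate the transition at $\alpha=-2$, and obtain necessary and sufficient conditions in the subcritical and supercritical regimes.
\end{abstract}

\maketitle

\section{Introduction}

In a branching random walk (BRW), an ancestor is placed at $0$, and every particle gives birth to children whose displacements form an independent copy of a fixed point process on $\R$. We write $S_u$ for the position of the particle $u$, $|u|$ for its generation and $u_k$ for its ancestor in generation $k$. The number of children may be infinite, and its mean is assumed to exceed $1$.

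Let $\theta>0$ be such that $\kappa(\theta)=\log\E[\sum_{|u|=1}\e^{\theta S_u}]$ is finite, and set $V_u=|u|\kappa(\theta)/\theta-S_u$. We define the law of a random variable $X$ by
\[
\E[f(X)]=\E\Big[\sum_{|u|=1}\e^{-\theta V_u}f(V_u)\Big].
\]
Its mean and variance are $\mu=\kappa(\theta)/\theta-\kappa'(\theta)$ and $\sigma^2=\kappa''(\theta)$. We also set
\[
W_n=\sum_{|u|=n}\e^{-\theta V_u},\qquad Z_n=\sum_{|u|=n}V_u\e^{-\theta V_u},\qquad \overline W_1=\sum_{|u|=1}(V_u)_+\e^{-\theta V_u}.
\]
The \emph{subcritical regime} is defined by
\begin{equation}\label{sub}
\E|X|<\infty,\qquad \mu>0,\qquad \E[W_1\log_+W_1]<\infty,
\end{equation}
and the \emph{critical regime} by
\begin{equation}\label{crit}
\mu=0,\qquad \sigma^2<\infty,\qquad \E[W_1(\log_+W_1)^2]+\E[\overline W_1\log_+\overline W_1]<\infty.
\end{equation}
The additive martingale $W_n$ in the first case, and the derivative martingale $Z_n$ in the second, converge a.s.\ to limits $W_\infty$ and $Z_\infty$ that are positive on the survival event. The logarithmic moments are necessary for this positivity \cite{Big,Aid,Che}. Under \eqref{crit}, for a non-lattice BRW, Madaule \cite{Mad17} proved that $\cZ_n=\sum_{|u|=n}\delta_{\frac{3}{2\theta}\log n-V_u}$ converges in law, for the vague topology, to a decorated Cox process $\cZ_\infty$.

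The \emph{last progeny modified BRW} is the point measure
\[
\cE_n=\sum_{|u|=n}\delta_{S_u+Y_u},
\]
where the $Y_u$ are i.i.d.\ copies of a variable $Y$ with law $\nu$, independent of the BRW. It was introduced by Bandyopadhyay and Ghosh \cite{BG} for perturbations built from Gumbel variables, and its maximum was further studied by Kowalski \cite{Kow}. The work closest to ours is that of Ghosh and Mallein \cite{GM}, who assume that
\begin{equation}\label{tail}
\nu([x,\infty))\sim L(x)\e^{-\theta x}\quad\text{as }x\to\infty,
\end{equation}
with $L$ regularly varying of index $\alpha$. We take $L$ and $1/L$ locally bounded on $[0,\infty)$. They obtain a Cox limit under \eqref{sub} if $\kappa$ is finite around $\theta$, and under \eqref{crit} if $\alpha\in(-2,0)$. They also cover constant $L$. In the critical regime, they predict that $\alpha\ge0$ can be reached under a stronger integrability condition, and that a transition occurs at $\alpha=-2$ \cite[Remark 1.6]{GM}.

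Our aim is to identify the exact condition on the reproduction law, and to describe what happens when it fails. Both answers involve the quantities
\[
\xi(x)=\sum_{|u|=1}L(V_u)\e^{-\theta V_u}\ind{V_u>x},\qquad H(x,y)=\E\big[\xi(x)\wedge\e^{\theta y}\big],\qquad H(x)=H(x,x).
\]
In the subcritical and critical regimes we specify two sequences $(a_n)$ and $(b_n)$, and set
\begin{equation}\label{centring}
m_n=n\frac{\kappa(\theta)}\theta+\frac1\theta\log a_n,\qquad \tilde m_n=n\frac{\kappa(\theta)}\theta+\frac1\theta\log(a_n+b_n).
\end{equation}

We write $\tau_x$ for the shift by $x$, and PPP$(\cdot)$ for a Cox process with a given random intensity. Let $\mathcal T$ be the set of bounded continuous functions $\phi\ge0$ that vanish on a left half-line. Convergence in law of point measures will mean convergence in law of the integral $\langle\cdot,\phi\rangle$ for all $\phi\in\mathcal T$. This is stronger than vague convergence, as it includes the convergence of the rightmost atom. The ``only if'' parts of Theorems \ref{thm:sub}, \ref{thm:crit} and \ref{thm:super} hold for vague convergence as well.

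\subsection{Extremal process in the subcritical regime}

\begin{theorem}\label{thm:sub}
Assume \eqref{sub} and \eqref{tail}. If $\alpha\le-1$, assume also that $\E[X_-^p]<\infty$ for some $p>-\alpha$. Set
\[
\gamma=1,\qquad D=W_\infty,\qquad a_n=L(\mu n),\qquad b_n=\int_0^nH(n,\mu t)\,\dd t.
\]
\begin{enumerate}[\upshape(i)]
\item The process $\tau_{-m_n}\cE_n$ converges in law to a PPP$(\theta D\e^{-\theta x}\dd x)$ if and only if
\begin{equation}\label{cond}
H(x)=o\big(L(x)/x^\gamma\big)\quad\text{as }x\to\infty.
\end{equation}
\item If $H(x)=O(L(x)/x^\gamma)$, or if $H$ is regularly varying with index less than $\gamma$, then $\tau_{-\tilde m_n}\cE_n$ converges in law to the same limit. In the first case, $\tilde m_n-m_n$ is bounded.
\item If $H(x)$ is not $O(L(x)/x^\gamma)$, then along a subsequence $\cE_n([m_n,m_n+1/\theta])\to\infty$ in probability on the survival event.
\end{enumerate}
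\end{theorem}

Assertion (i) gives the conclusion of \cite[Theorem 1.3]{GM} without assuming that $\kappa$ is finite at any point other than $\theta$. Some hypothesis on $X_-$ is needed for very negative $\alpha$: in the setting of \cite{BHM}, the unperturbed maximum is within $O(\log n)$ of $n\kappa(\theta)/\theta$, hence far to the right of $m_n$.

Ghosh and Mallein expected that, in the subcritical regime, some centring generically yields the Cox limit. This also requires an integrability condition.

\begin{theorem}\label{thm:no}
Assume \eqref{sub} and \eqref{tail}, and that the number of children is a.s.\ finite. If $\tau_{-m_n'}\cE_n$ converges in law to a PPP$(\theta W_\infty\e^{-\theta x}\dd x)$ for some sequence $(m_n')$, then $\E[\xi(0)^q]<\infty$ for all $q\in(0,1)$. For every $\nu$ with $\alpha>1$, there is such a BRW for which no sequence $(m'_n)$ gives this convergence.
\end{theorem}

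\subsection{Extremal process in the critical regime}

Our main result is stated in terms of
\[
\rho_t(y)=c_*\,y\,t^{-3/2}\e^{-y^2/(2\sigma^2t)}\ind{y>0},\qquad c_*=\sigma^{-3}\sqrt{2/\pi}.
\]

\begin{theorem}\label{thm:crit}
Assume \eqref{crit} and \eqref{tail}, with $\int_0^\infty xL(x)\,\dd x=\infty$. Set
\[
\gamma=2,\quad D=Z_\infty,\quad a_n=\int_0^\infty L(y)\rho_n(y)\,\dd y,\quad b_n=\int_0^n\!\!\int_0^\infty H(\sqrt n,y)\rho_t(y)\,\dd y\,\dd t.
\]
Then assertions {\upshape(i)--(iii)} of Theorem \ref{thm:sub} hold. In particular, $\tau_{-m_n}\cE_n$ is tight if and only if $H(x)=O(L(x)/x^2)$, and it converges to a PPP$(\theta Z_\infty\e^{-\theta x}\dd x)$ if and only if $H(x)=o(L(x)/x^2)$.
\end{theorem}

By Karamata's theorem,
\begin{equation}\label{an}
a_n\sim\frac{L(\sqrt n)}{\sqrt n}\int_0^\infty x^\alpha\rho_1(x)\,\dd x\ \text{ if }\alpha>-2,\qquad a_n\sim\frac{c_*}{n^{3/2}}\int_0^{\sqrt n}xL(x)\,\dd x\ \text{ if }\alpha=-2.
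\end{equation}
The first formula agrees with \cite[Theorem 1.4]{GM}. For $L(x)\sim x^{-2}$, the second gives $m_n=n\kappa'(\theta)-\frac3{2\theta}\log n+\frac1\theta\log\log n+O(1)$.

\begin{remark}\label{rem:auto}
We have $H(x)\le\E[L(X);X>x]$ and $\E|X|^\gamma<\infty$. Therefore \eqref{cond} always holds if $\alpha<\gamma$ or if $L(x)\sim x^\gamma$. It holds for all $\alpha$ if the mean number of children is finite. For $\alpha>\gamma$, dominated convergence gives $\E[L(X);0<X\le x]=o(L(x)/x^\gamma)$, so $\xi(x)$ can be replaced by $\xi(0)$ in \eqref{cond}. Thus for $L(x)\sim x^\alpha$ with $\alpha>2$, the criterion in the critical regime reads
\[
\E[\xi(0)\wedge t]=o\big((\log t)^{\alpha-2}\big).
\]
This is strictly weaker than the moment condition $\E[X_+^\alpha]<\infty$.
\end{remark}

\begin{remark}
Let $L(x)\sim x^\alpha$ with $\alpha>2$. For every $\beta>0$, Section \ref{sec:ex} gives a BRW satisfying \eqref{crit} with $H(x)\sim cx^\beta$. If $\beta<\alpha-2$, the centring is $m_n=n\kappa'(\theta)+\frac{\alpha-1}{2\theta}\log n+O(1)$. If $\beta=\alpha-2$, it is shifted by a positive constant. If $\alpha-2<\beta<2$, a new phase appears, with centring $n\kappa'(\theta)+\frac{\beta+1}{2\theta}\log n+O(1)$. We do not characterise the reproduction laws outside assertion (ii) for which some other centring gives a Cox limit.
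\end{remark}

\subsection{Extremal process in the supercritical regime}

The last result needs no regularity of $\nu$. Here $\theta$ is still the critical parameter of the BRW.

\begin{theorem}\label{thm:super}
Assume \eqref{crit} and that the BRW is non-lattice. Let $\nu$ be any probability measure on $\R$, and set $m_n=n\kappa'(\theta)-\frac3{2\theta}\log n$. Then $\tau_{-m_n}\cE_n$ converges in law to a locally finite point measure if and only if $\E[Y_+\e^{\theta Y}]<\infty$. In this case the limit is $\sum_i\delta_{z_i+Y_i}$, where the $z_i$ are the atoms of $\cZ_\infty$ and $(Y_i)$ is an independent i.i.d.\ sequence with law $\nu$. Otherwise, $\cE_n([m_n,m_n+1/\theta])\to\infty$ in probability on the survival event.
\end{theorem}

This limit was obtained in \cite[Theorem 1.7]{GM} when $Y$ has an exponential moment of order larger than $\theta$. Under \eqref{tail}, our condition reads $\int_0^\infty xL(x)\,\dd x<\infty$. Hence Theorems \ref{thm:crit} and \ref{thm:super} together cover every regularly varying $L$.

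\subsection{Heuristics for our results}

Take $\theta=1$ in the critical regime. At time $t$ there are about $Z_\infty\rho_t(y)\e^y\dd y$ particles with $V_u\in\dd y$. Each of them reaches the level $n\kappa(1)+m$ after perturbation with probability about $L(y)\e^{-y-m}$. At $t=n$ this produces the term $a_n$. It is the analogue of Bramson's formula \cite{Bra} for the position of F-KPP fronts, in which the threshold $\alpha=-2$ already appears.

The term $b_n$ comes from children born very far to the left. A particle with $V_u=y$, at any time $t<n$, contributes about $\e^{-y}\xi(\sqrt n)$ through such children, because their later motion hardly changes the value of $L$. There are only about $\e^y$ such particles, so values of $\xi$ beyond $\e^y$ are not observed. The mean contribution is then $\e^{-y}H(\sqrt n,y)$, and summing over $t$ and $y$ gives $Z_\infty b_n$.

\subsection{Organization of the article}
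Section \ref{sec:lap} reduces the problem to a law of large numbers for $\sum_{|u|=n}\e^{-\theta V_u}L(V_u)$. Section \ref{sec:far} studies this sum far from the tip of the BRW, and Section \ref{sec:tip} near the tip. The theorems are proved in Section \ref{sec:proofs}.

\section{Laplace transform and preliminary estimates}\label{sec:lap}

We treat the two regimes together, with the notation
\[
s=n,\ \ w=1,\ \ \rho_t=\delta_{\mu t}\ \text{ under \eqref{sub}},\qquad s=\sqrt n,\ \ w=n^{-1/2},\ \ \rho_t=\rho_t(y)\dd y\ \text{ under \eqref{crit}}.
\]
Thus $s^\gamma=n$. The measure $\Gamma=\int_0^1\rho_t\,\dd t$ has no atoms and has finite moments of all nonnegative orders. In both regimes,
\begin{equation}\label{small}
\P(|X|>x)+\E[W_1;\log W_1>x]=o(x^{-\gamma}).
\end{equation}
Hence, uniformly for $x\le x'$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{first}
\sup_y|H(xs,y)-H(x's,y)|\le\E[L(X);xs<X\le x's]=o(L(s)/n).
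\end{equation}

Replacing $(S_u,Y_u)$ by $(\theta S_u-|u|\kappa(\theta),\theta Y_u)$, \emph{we assume from now on that $\theta=1$ and $\kappa(1)=0$}, so that $V_u=-S_u$. The statements are unchanged. Indeed, in the critical regime $Z_\infty$ is multiplied by $\theta$ while $a_n$ and $b_n$ are divided by $\theta$, and by \eqref{first} the change in the first argument of $H$ modifies $b_n$ by $o(a_n)$.

We write $F(x)=\nu([x,\infty))$, $(\cF_k)$ for the filtration of the BRW, and $\oP(1)$ for a term tending to $0$ in probability. For a child $v$ of $u$ we set $X_v=V_v-V_u$. We denote by $W^u$ and $\xi^u(x)$ the copies of $W_1$ and $\xi(x)$ built from these displacements. The uniform convergence theorem, Potter's bounds and Karamata's theorem \cite[Section 1.5]{BGT} are used freely.

For $\phi\in\mathcal T$, let $g_\phi(x)=-\log\int\e^{-\phi(x+y)}\nu(\dd y)$. As in \cite[Section 2]{GM}, we start from the identity
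\begin{equation}\label{laplace}
\E\big[\e^{-\langle\tau_{-m}\cE_n,\phi\rangle}\,\big|\,\cF_n\big]=\exp\Big(-\sum_{|u|=n}g_\phi(-V_u-m)\Big).
\end{equation}

\begin{lemma}\label{lem:lap}
Assume \eqref{tail}. If $\min_{|u|=n}V_u+m'_n\to\infty$ and $\e^{-m'_n}\sum_{|u|=n}\e^{-V_u}L(V_u+m'_n)\to D$ in probability, then $\tau_{-m'_n}\cE_n$ converges in law to a PPP$(D\e^{-x}\dd x)$.
\end{lemma}

\begin{proof}
As $z\to\infty$, $F(z+x)/F(z)\to\e^{-x}$. So the measure $\nu(z+\cdot)/F(z)$ converges weakly to $\e^{-x}\dd x$ on every right half-line, and $g_\phi(-z)/F(z)\to\int(1-\e^{-\phi(x)})\e^{-x}\dd x$. The result follows from \eqref{laplace} and dominated convergence.
\end{proof}

We next recall some known results. Let $(T_k)$ be a random walk with step $X$, started from $x$ under $\P_x$, and let $\uT_k=\min_{j\le k}T_j$. The many-to-one lemma \cite[Theorem 1.1]{Shi} states that
\[
\E\Big[\sum_{|u|=k}\e^{-V_u}f(V_{u_1},\dots,V_{u_k})\Big]=\E[f(T_1,\dots,T_k)].
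\]
Moreover $\min_{|u|=k}V_u\to\infty$ a.s.\ \cite[Lemma 3.1]{Shi}. So the probability of $\cS_A=\{V_u\ge-A\text{ for all }u\}$ tends to $1$ as $A\to\infty$. For every bounded continuous $\phi$,
\begin{equation}\label{bulk}
w^{-1}\sum_{|u|=n}\e^{-V_u}\phi(V_u/s)\to D\rho_1(\phi)\quad\text{in probability}.
\end{equation}
Under \eqref{sub}, this follows from the many-to-one lemma and the law of large numbers. Under \eqref{crit}, it combines \cite[Theorem 1.1]{AS} and \cite[Theorem 1.2]{Mad16}.

Under \eqref{crit} we use the following estimates, see \cite{Koz} and \cite[Section 2.2]{AS}. For $x\ge0$, $v\in\R$ and $0\le b\le b'$,
\begin{gather}
\P_x(\uT_n\ge0)\le C(1+x)n^{-1/2},\label{rw1}\\
\P_x\Big(\uT_n\ge0,\ \min_{2n/3\le j\le n}T_j\ge v,\ T_n-v\in[b,b']\Big)\le C\frac{(1+x)(1+b')(1+b'-b)}{n^{3/2}}.\label{rw2}
\end{gather}
The case $v<0$ follows from the case $v=0$. There is also a function $R$, with $R(x)\sim x$ at infinity, such that for every bounded continuous $\phi$, uniformly in $0\le x\le x_n$ when $x_n=o(\sqrt n)$,
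\begin{equation}\label{rw3}
\sqrt n\,\E_x[\phi(T_n/\sqrt n);\uT_n\ge0]=R(x)\big(\rho_1(\phi)+o(1)\big).
\end{equation}
Note that $Z^{(k)}=\sum_{|v|=k}R(V_v)\e^{-V_v}\ind{V_v\ge0}$ tends to $Z_\infty$ a.s., and that in both regimes
\begin{equation}\label{green}
\sum_{k<n}\P(\uT_k\ge-A)\le C_A\,nw.
\end{equation}

The next lemma turns a lower bound into a convergence. Estimating a first moment given $\cF_k$, with a barrier imposed from generation $k$ on, is an idea we borrow from \cite{BM}.

\begin{lemma}\label{lem:match}
Assume \eqref{crit}. Let $\Phi_n$ and $\Phi_{n,k}$ be nonnegative random variables such that
\begin{enumerate}[\upshape(a)]
\item $(Z_\infty-\Phi_n)_+\to0$ in probability;
\item $\Phi_n-\Phi_{n,k}\to0$ in probability as $n\to\infty$ and then $k\to\infty$;
\item $\limsup_n\E[\Phi_{n,k}|\cF_k]\le Z^{(k)}$ a.s.\ for each $k$.
\end{enumerate}
Then $\Phi_n\to Z_\infty$ in probability.
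\end{lemma}

\begin{proof}
Let $\Delta=\Phi_{n,k}-Z^{(k)}$. Since $\Delta_+=\Delta+\Delta_-$ and $\Delta_-\le Z^{(k)}$, for all $B>0$ we have
\[
\E[1\wedge\Delta_+]\le\P(Z^{(k)}>B)+\E\big[1\wedge\E[\Delta|\cF_k]_+\big]+\E[B\wedge\Delta_-].
\]
The right-hand side vanishes as $n$, $k$ and $B$ tend to infinity in this order.
\end{proof}

\begin{lemma}\label{lem:occ}
In both regimes, $\Gamma_n=(nw)^{-1}\sum_{|u|<n}\e^{-V_u}\delta_{V_u/s}$ converges weakly to $D\Gamma$, in probability.
\end{lemma}

\begin{proof}
Let $\phi$ be continuous with $0\le\phi\le1$. We have $\Gamma_n(\phi)=\int_0^1G_{n,t}\,\dd t$, where $G_{n,t}=w^{-1}\sum_{|u|=\lfloor nt\rfloor}\e^{-V_u}\phi(V_u/s)$ tends to $D\rho_t(\phi)$ in probability by \eqref{bulk}. As $(D\rho_t(\phi)-G_{n,t})_+\le CDt^{-1/2}$, dominated convergence on each event $\{D\le B\}$ shows that $(D\Gamma(\phi)-\Gamma_n(\phi))_+\to0$ in probability. The same holds for $1-\phi$, so it remains to prove that the total mass converges.

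Under \eqref{sub}, this is Cesàro's lemma. Under \eqref{crit}, we apply Lemma \ref{lem:match} to $\Phi_n=\Gamma_n(1)/\Gamma(1)$. In $\Phi_{n,k}$ we keep the particles with $|u|\ge k$ and $V_{u_j}\ge0$ for $k\le j\le|u|$. Condition (b) holds because $\min_{|u|=k}V_u\to\infty$. Condition (c) follows from \eqref{rw1}, \eqref{rw3} and $\Gamma(1)=2\rho_1(1)$.
\end{proof}

\section{Contribution of the large families}\label{sec:far}

In this section we assume \eqref{tail}, and either \eqref{sub} or \eqref{crit}. Call a function $\Psi$ \emph{admissible} if $\Psi(x)=L(x)/x^\gamma$, or if $\Psi(x)\ge L(x)/x^\gamma$ and $\Psi$ is regularly varying with index less than $\gamma$. We set
\[
N=nw\Psi(s)\ge wL(s),\qquad h_n(x)=H(s,xs)/\Psi(s).
\]
By scaling, $b_n=N\int h_n\,\dd\Gamma$. Each $h_n$ is non-decreasing, and by \eqref{first}, $h_n(x)=H(xs)/\Psi(s)+o(1)$ locally uniformly on $(0,\infty)$.

Suppose that $H=O(\Psi)$. For $x\ge1$ we have $H(s,xs)\le H(xs)+\P(X>s)\sup_{[s,xs]}L$, hence $h_n(x)\le C(1+x_+)^C$. Choosing $\epsilon$ with $\Gamma((\epsilon,\infty))>0$, we obtain, for some $c>0$,
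\begin{equation}\label{bn}
c\,nw\sup_{[\epsilon s/2,\epsilon s]}H-o(N)\le b_n\le CN,\qquad\text{and}\qquad b_n=o(N)\iff H=o(\Psi).
\end{equation}

The aim of this section is to prove the two following results.

\begin{proposition}\label{prop:far}
Let $\Psi$ be admissible with $H=O(\Psi)$. For all small $\epsilon>0$,
\[
\sum_{|u|=n}\e^{-V_u}L(V_u)\ind{V_u\ge\epsilon s}=D\Big(wL(s)\int_\epsilon^\infty x^\alpha\rho_1(\dd x)+b_n\Big)+\oP(N).
\]
\end{proposition}

\begin{proposition}\label{prop:blow}
If $H(x)$ is not $O(L(x)/x^\gamma)$, then along a subsequence
\[
\frac1{wL(s)}\sum_{|u|=n}\e^{-V_u}L(V_u)\ind{V_u\ge s}\to\infty\quad\text{in probability on }\{D>0\}.
\]
\end{proposition}

The main case is $\alpha\ge1$, which we assume until the end of the proof of Lemma \ref{lem:key}. Replacing $L$ by an equivalent function multiplies the above sums, $H$ and $b_n$ by $1+o(1)$. By the smooth variation theorem \cite[Theorem 1.8.2]{BGT}, we may thus assume that $L$ is increasing and $\mathcal C^2$, with $|L^{(j)}(x)|\le CL(x)/x^j$ for $j\le2$ and $x\ge1$.

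Let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $M\ge1$, set $f_M(x)=L(x)\chi(x/(Ms))$, extended by $0$ to $x<0$. With $C$ independent of $M$,
\begin{equation}\label{deriv}
|f_M^{(j)}(x)|\le CL(x)x^{-j}\ind{x\ge Ms},\qquad j=0,1,2.
\end{equation}

We now damp the children that make a long jump. Set $t_u=s+(V_u)_+$. Let $\lambda_u\in[0,1]$ be a function of $n$, of $V_u$ and of the displacements of the children of $u$. Fix $A>0$. We give weight $1$ to the root and, for a child $v$ of $u$, we set
\[
\omega_v=\omega_u\,\e^{-X_v}\ind{V_v\ge-A}\big(\ind{X_v\le t_u}+\lambda_u\ind{X_v>t_u}\big),\qquad\beta_u=\lambda_u\,\xi^u(t_u).
\]
Note that $\omega_u\le\e^{-V_u}$, and that $\omega_u=0$ if $V_{u_j}<-A$ for some $j\le |u|$. We write $\E^u$ for the expectation given $\cF_{|u|}$.

\begin{lemma}\label{lem:key}
Let $\alpha\ge1$, let $\Psi$ be admissible, and assume that $\E^u[\beta_u]\le K\Psi(t_u)$ for all $u$, where $K$ does not depend on $n$. There are $C,\eta>0$ such that, for all large $n$ and all $M\ge1$,
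\begin{equation}\label{apriori}
\E\Big[\sum_{|u|<n}\omega_u\Psi(t_u)\ind{t_u\ge Ms}\Big]\le CM^{-\eta}N.
\end{equation}
Moreover, for each $M\ge3$,
\begin{equation}\label{dynkin}
\limsup_{n\to\infty}\frac1N\E\Big|\sum_{|u|=n}\omega_uf_M(V_u)-\sum_{|u|<n}\omega_u\beta_u\Big|\le CM^{-\eta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q_k=\sum_{|u|=k}\omega_uf_M(V_u)$. For a given $u$, write $y=V_u$ and $t=t_u$, and define, with sums over the children $v$ of $u$,
\[
G_u=\sum_{X_v\le t}\e^{-X_v}f_M(y+X_v),\qquad J_u=\lambda_u\sum_{X_v>t}\e^{-X_v}f_M(y+X_v).
\]
Since $f_M$ vanishes on $(-\infty,0]$, we have $Q_0=0$ and
\begin{equation}\label{telescope}
Q_{k+1}-Q_k=\sum_{|u|=k}\omega_u\big(G_u-f_M(V_u)+J_u\big).
\end{equation}
Below, the terms $o(1)$ are uniform in $u$, for fixed $M$.

\emph{Step 1: the drift.} We have
\[
\E^u[G_u]-f_M(y)=\E\big[f_M(y+X)-f_M(y);|X|\le t/2\big]+O\big(L(2t)\P(|X|>t/2)\big).
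\]
The last term is $o(\Psi(t))$ by \eqref{small}. If $|x-y|\le t/2$ and $x\ge Ms$, then $t/4\le x\le 3t/2$, and in particular $t\ge Ms/2$. We apply Taylor's formula at order $\gamma$ with \eqref{deriv}. When $\gamma=2$, the first order term is controlled by $\E[X;|X|\le t/2]=-\E[X;|X|>t/2]=o(1/t)$. This gives
\begin{equation}\label{drift}
|\E^u[G_u]-f_M(y)|\le\Psi(t)\big(C\ind{t\ge Ms/2}+o(1)\big).
\end{equation}
Also $J_u\le C\beta_u$, because $y+X_v\le2X_v$ when $X_v>t$. Therefore
\begin{equation}\label{growth}
\E[Q_{k+1}]\le\E[Q_k]+C\E\Big[\sum_{|u|=k}\omega_u\Psi(t_u)\Big].
\end{equation}

\emph{Step 2: proof of \eqref{apriori}.} Suppose first that $\Psi(x)=L(x)/x^\gamma$. Then $n\Psi(t)\le L(t)\le C(f_1(y)+L(s))$. So \eqref{growth} with $M=1$ gives
\[
\E[Q_{k+1}]\le(1+C/n)\E[Q_k]+CL(s)\P(\uT_k\ge-A)/n.
\]
By \eqref{green} and Gronwall's lemma, $\E[Q_k]\le CwL(s)=CN$ for $k\le n$. Hence $\E\sum_{|u|<n}\omega_uL(t_u)\le CnN$. Since $\Psi(t)\le M^{-\gamma}L(t)/n$ for $t\ge Ms$, we obtain \eqref{apriori}.

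Suppose now that $\Psi$ has index less than $\gamma$. For some $\eta>0$, we have $\Psi(t)\le CM^{-\eta}\Psi(s)(t/s)^\gamma$ for all $t\ge Ms$. By \eqref{green}, it suffices to check that $\E[(T_k)_+^\gamma;\uT_k\ge-A]\le Cnw$ for $k\le n$. This is clear if $\gamma=1$. If $\gamma=2$, it follows from \eqref{green} by stopping the martingale $(T_k+A)^2-\sigma^2k$ when $T$ goes below $-A$.

As $t_u\ge s$, the case $M=1$ of \eqref{apriori} bounds the sum over all $|u|<n$. So the terms $\omega_u\,o(\Psi(t_u))$ add up to $o(N)$ in $L^1$, and all the sums in \eqref{telescope} are integrable. By \eqref{drift}, the terms $\omega_u(\E^u[G_u]-f_M(V_u))$ add up to at most $(CM^{-\eta}+o(1))N$ in $L^1$.

\emph{Step 3: the fluctuations of $G_u$.} Let $M\ge3$. If $y\le s$, then $y+t\le3s$ and $G_u=0$. If $y>s$, then $y>t/2$ and $0\le G_u\le L(2t)W^u$. By \eqref{small}, $\E^u[G_u;W^u>\e^{y/2}]=o(\Psi(t))$. On the other hand, for large $n$,
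\[
\omega_u^2\E^u[G_u^2;W^u\le\e^{y/2}]\le\omega_u\e^{-y/2}L(2t)^2\le\e^{-s/4}\omega_u\Psi(t).
\]
After conditional centring, the variables $\omega_uG_u\ind{W^u\le\e^{V_u/2}}$ are pairwise orthogonal. Their sum thus has variance at most $C\e^{-s/4}N=o(N^2)$. We conclude that $\sum_{|u|<n}\omega_u(G_u-\E^u[G_u])$ is $o(N)$ in $L^1$.

\emph{Step 4: the long jumps.} Let $\delta>0$. There is $B=B(M,\delta)$ such that, for large $n$, $|f_M(y+x)-L(x)|\le\delta L(x)$ whenever $-A\le y\le Ms$ and $x>Bs$. For such $y$,
\[
\E^u|J_u-\beta_u|\le\delta K\Psi(t)+L((B+M)s)\P(X>s)\le(\delta K+o(1))\Psi(t).
\]
For $y>Ms$ we use $\E^u|J_u-\beta_u|\le CK\Psi(t)$. As $\delta$ is arbitrary, \eqref{apriori} gives $\E\sum_{|u|<n}\omega_u|J_u-\beta_u|\le(CM^{-\eta}+o(1))N$. Summing \eqref{telescope} over $k<n$ now proves \eqref{dynkin}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:far}]
We define $f_M$ by the same formula for every $\alpha$. By \eqref{bulk},
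\[
\sum_{|u|=n}\e^{-V_u}(L-f_M)(V_u)\ind{V_u\ge\epsilon s}=wL(s)\Big(D\int_\epsilon^\infty x^\alpha\big(1-\chi(x/M)\big)\rho_1(\dd x)+\oP(1)\Big).
\]
It therefore suffices to show that, as $n\to\infty$ and then $M\to\infty$,
\begin{equation}\label{aim}
\frac1N\Big(\sum_{|u|=n}\e^{-V_u}f_M(V_u)-Db_n\Big)\to0\quad\text{in probability}.
\end{equation}

If $\alpha<1$, then $b_n=o(N)$ by Remark \ref{rem:auto} and \eqref{bn}. Moreover, $f_M(x)\le CM^{-\eta}L(s)x_+/s$ for some $\eta>0$. The sequence $(sw)^{-1}\sum_{|u|=n}\e^{-V_u}(V_u)_+$ is tight: it has bounded mean under \eqref{sub}, and it eventually equals $Z_n$ under \eqref{crit}. This gives \eqref{aim}.

Let now $\alpha\ge1$. Note that $\xi(0)<\infty$ a.s., as otherwise $H$ would grow exponentially. We choose $\lambda_u=1\wedge(\e^{2t_u}/\xi^u(t_u))$, so that $\beta_u=\xi^u(t_u)\wedge\e^{2t_u}$. Lemma \ref{lem:key} applies, because
\[
H(t,2t)\le H(2t)+L(2t)\P(X>t)\le K\Psi(t).
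\]
By Markov's inequality, the mean number of $u$ with $|u|<n$ and $\lambda_u<1$ is at most $Kn\sup_{t\ge s}\e^{-t}\Psi(t)$, which tends to $0$. So on $\cS_A$, up to an event of vanishing probability, $\omega_u=\e^{-V_u}$ for all $|u|\le n$. By \eqref{apriori}, \eqref{dynkin} and the polynomial bound on $h_n$, \eqref{aim} will follow from
\begin{equation}\label{source}
\sum_{|u|<n}\e^{-V_u}\beta_u\ind{V_u\le Ms}=ND\int_0^Mh_n\,\dd\Gamma+\oP(N)\quad\text{for each }M.
\end{equation}

It is enough to prove \eqref{source} along a further subsequence of any subsequence. By Helly's theorem, we may assume that $h_n$ converges to a non-decreasing function $h$ at all its continuity points. Set
\[
B^\pm=\sum_{|u|<n}\e^{-V_u}\big(\xi^u(t_u)\wedge\e^{V_u\pm\sqrt s}\big)\ind{V_u\le Ms}.
\]
The mean number of $u$ in this sum with $\xi^u(t_u)>\e^{V_u+\sqrt s}$ is $O(n\e^{-\sqrt s}\Psi(s))$. Hence the left-hand side of \eqref{source} equals $B^+$ with high probability.

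Let $\widehat B^\pm$ be the compensator of $B^\pm$, obtained by applying $\E^u$ to each term. By \eqref{first},
\[
\widehat B^\pm=N\int_{(-\infty,M]}\big(h_n(x\pm s^{-1/2})+o(1)\big)\,\Gamma_n(\dd x).
\]
The integrands are uniformly bounded. By monotonicity, $h_n(x_n)\to h(x)$ whenever $x_n\to x$ and $h$ is continuous at $x$. As $\Gamma$ has no atoms, Lemma \ref{lem:occ} shows that both $\widehat B^+/N$ and $\widehat B^-/N$ tend to $D\int_0^Mh\,\dd\Gamma$ in probability.

The sum $B^+-B^-$ has nonnegative terms. So Lenglart's inequality gives $\P(B^+-B^->a)\le b/a+\P(\widehat B^+-\widehat B^->b)$ for all $a,b>0$, and $B^+-B^-=\oP(N)$. Finally, the terms of $B^-$ are at most $\e^{-\sqrt s}$, whence $\E[(B^--\widehat B^-)^2]\le\e^{-\sqrt s}\E[\widehat B^-]=o(N^2)$. This proves \eqref{source}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:blow}]
By Remark \ref{rem:auto}, $\alpha\ge\gamma\ge1$. If $\P(\xi(0)=\infty)>0$, then with high probability on survival some $u$ of generation $n-1$ has $\xi^u(0)=\infty$, and the sum is infinite. So we assume that $\xi(0)<\infty$ a.s.

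Let $\Psi(x)=L(x)/x^\gamma$, and let $x_j\to\infty$ satisfy $H(x_j)/\Psi(x_j)\to\infty$. Choose $\epsilon>0$ such that $I=[2\epsilon,3\epsilon]$ has $\Gamma(I)>0$, and $n=n_j$ such that $\epsilon s\sim x_j$. Fix $K>0$. For large $j$ we may take
\[
\lambda_u=\frac{K\Psi(s)}{H(x_j)}\Big(1\wedge\frac{\e^{x_j}}{\xi^u(t_u)}\Big)\ind{V_u/s\in I}.
\]
By \eqref{first}, $\E^u[\beta_u]=(K+o(1))\Psi(s)\ind{V_u/s\in I}$, so Lemma \ref{lem:key} applies. As $\omega_u\beta_u\le\e^{-\epsilon s/2}$, the variance bound used for $B^-$ gives
\[
\sum_{|u|<n}\omega_u\beta_u=(K+o(1))\Psi(s)\sum_{|u|<n}\omega_u\ind{V_u/s\in I}+\oP(N).
\]
On $\cS_A$, we have $\omega_u=\e^{-V_u}$ unless the ancestral line of $u$ has a jump larger than $s$. By \eqref{small} and \eqref{green},
\[
\E\Big[\sum_{|u|<n}(\e^{-V_u}-\omega_u);\cS_A\Big]\le n\P(X>s)\sum_{k<n}\P(\uT_k\ge-A)=o(nw).
\]
Lemma \ref{lem:occ} then yields $N^{-1}\sum_{|u|<n}\omega_u\beta_u\to KD\Gamma(I)$ in probability on $\cS_A$. The sum in the statement is at least $\sum_{|u|=n}\omega_uf_M(V_u)$, and $N=wL(s)$. Letting $M\to\infty$ in \eqref{dynkin}, we see that this sum is at least $(KD\Gamma(I)+\oP(1))N$ on $\cS_A$. As $K$ and $A$ are arbitrary, the proof is complete.
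\end{proof}

\section{Contribution of the particles near the tip}\label{sec:tip}

In this section we assume \eqref{crit}. Set $r=\frac32\log n$ and $y_u=V_u-r$. For $|u|=n$, let
\[
z_u=r-\min_{n/2\le j\le n}V_{u_j}\ge-y_u.
\]
We call $u$ \emph{$K$-regular} if $z_u\le K\vee\sqrt{(y_u)_+}$. Let $I_{n,K}$ be the sum of $\e^{-y_u}$ over the particles of generation $n$ that are not $K$-regular. For a function $f\ge0$, set
\[
\|f\|=\sup_{(-\infty,0)}f+\sum_{j\ge0}(j+1)\sup_{[j,j+1)}f.
\]
The first lemma adapts the barrier arguments of \cite{Aid} and \cite{Pain}.

\begin{lemma}\label{lem:upper}
As $n\to\infty$ and then $K\to\infty$, we have $I_{n,K}\to0$ in probability and $\P(\min_{|u|=n}y_u<-K)\to0$. Moreover,
\begin{equation}\label{norm}
\lim_{B\to\infty}\limsup_{n\to\infty}\,\sup_f\,\P\Big(\sum_{|u|=n}\e^{-y_u}f(y_u)>B\|f\|\Big)=0.
\end{equation}
\end{lemma}

\begin{proof}
We work on $\cS_A$. If $u$ is not $K$-regular, let $i=\lceil z_u\rceil\in[K,r+A+1]$, and let $v=u_j$ achieve the minimum in the definition of $z_u$. Then $V_v\le r-i+1$, and $V_{v_l}\ge r-i$ for $n/2\le l\le j$. By the many-to-one lemma and \eqref{rw2}, the mean number of such $v$ in generation $j$ whose ancestral line stays above $-A$ is at most $C_A\e^{-i}$ if $j\ge3n/4$, and at most $C_A\e^{-i}\log n$ otherwise.

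Between $v$ and $u$, the ancestral line stays above $V_v$, and $V_u-V_v=y_u+z_u\le2i^2$. By \eqref{rw2}, the sum of $\e^{-y_u}$ over the descendants of $v$ with these two properties has mean at most $C\e^ii^4(n-j+1)^{-3/2}$ given $\cF_j$. As $x\mapsto1\wedge x$ is subadditive and concave,
\begin{align*}
\E[1\wedge I_{n,K};\cS_A]&\le C_A\sum_{i\ge K}\e^{-i}\sum_{l\ge1}1\wedge\frac{\e^ii^4}{l^{3/2}}+C_A\frac{(\log n)^6}{\sqrt n}\\
&\le C_A\sum_{i\ge K}i^{8/3}\e^{-i/3}+o(1).
\end{align*}
This proves the first claim. The second follows, because $y_u<-K$ implies $I_{n,K}\ge1$.

By \eqref{rw2}, on $\cS_A$, the sum of $\e^{-y_u}$ over the $K$-regular particles with $y_u\in[j,j+1)$ has mean at most $C_{A,K}(j+1)$. The sum over those with $y_u<0$ has mean at most $C_{A,K}$. The other particles contribute at most $\|f\|I_{n,K}$ to the sum in \eqref{norm}. We conclude by Markov's inequality.
\end{proof}

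Let $U_n(t)=\sum_{|u|=n}\e^{-y_u}\ind{0\le y_u\le t}$. Pain \cite[Theorem 1.1(i)]{Pain} proved under \eqref{crit} that
\[
t^{-2}\sum_{|u|=n}\e^{-(1+1/t)y_u}\to c_*Z_\infty\quad\text{in probability, if }t\to\infty\text{ and }t=o(\sqrt n).
\]
By Lemma \ref{lem:upper}, the particles with $y_u<0$ do not contribute to this limit. Applying it with $t/\lambda$ for each $\lambda>0$, and using the continuity theorem for Laplace transforms along a.s.\ convergent subsequences, we obtain
\begin{equation}\label{meso}
2t^{-2}U_n(t)\to c_*Z_\infty\quad\text{in probability, if }t\to\infty\text{ and }t=o(\sqrt n).
\end{equation}
For $\alpha=-2$, we need to average \eqref{meso} over an unbounded number of scales.

\begin{lemma}\label{lem:mix}
Let $\pi_n$ be a probability measure on $[t_n^-,t_n^+]$, where $t_n^-\to\infty$ and $t_n^+=o(\sqrt n)$. Then $\int2t^{-2}U_n(t)\,\pi_n(\dd t)\to c_*Z_\infty$ in probability.
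\end{lemma}

\begin{proof}
We first show that for fixed $x\ge0$, if $v\ge0$, $b\to\infty$ and $v+b=o(\sqrt m)$, then
\begin{equation}\label{sharp}
\P_x\Big(\uT_m\ge0,\ \min_{m/2\le j\le m}T_j\ge v,\ T_m\le v+b\Big)\le(c_*+o(1))R(x)\frac{b^2}{2m^{3/2}}.
\end{equation}
Let $h$ be the span of $X$ if it is lattice, and $h=1$ otherwise. Let $\psi_\epsilon$ be the centred Gaussian density with variance $\epsilon\sigma^2$. The local limit theorem of Gnedenko and Stone \cite{Sto} states that
\begin{equation}\label{llt}
\sup_a\big|\sqrt k\,\P(T_k\in[a,a+h))-h\psi_1(a/\sqrt k)\big|\to0.
\end{equation}

Fix $\epsilon\in(0,1)$, and set $\zeta=(1-\epsilon)/2$ and $l=\lfloor\zeta m\rfloor$. Consider the part of the event in \eqref{sharp} where $T_m-v\in[y,y+h)$, with $0\le y\le b$. On it, $\uT_l\ge0$, and the reversed walk $T^*_j=T_{m-j}-T_m$ stays above $-y-h$ up to time $l$. In addition, $T_{m-l}-T_l\in v+y+T^*_l-T_l+[0,h)$. We apply \eqref{llt} to this middle increment, and then \eqref{rw3} to the two independent outer pieces. Writing $R^*$ for the function $R$ associated with $-X$, we bound the probability, uniformly in $y$, by
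\[
\frac{hR(x)R^*(y+h)}{m^{3/2}}\Big(\iint\rho_\zeta(z)\rho_\zeta(z')\psi_\epsilon(z'-z)\,\dd z\,\dd z'+o(1)\Big).
\]
As $\epsilon\to0$, the integral tends to $\int\rho_{1/2}(z)^2\dd z=c_*$. Summing over the multiples $y$ of $h$ gives \eqref{sharp}.

We now apply Lemma \ref{lem:match} to $\Phi_n=c_*^{-1}\int2t^{-2}U_n(t)\pi_n(\dd t)$. The convergence \eqref{meso} is uniform in $t\in[t_n^-,t_n^+]$, so (a) follows by bounded convergence on each event $\{Z_\infty\le B\}$. In $\Phi_{n,k}$ we keep the $k$-regular particles with $V_{u_j}\ge0$ for $k\le j\le n$. Then (b) follows from Lemma \ref{lem:upper}. If $t\ge k^2$, a $k$-regular particle with $y_u\le t$ has $z_u\le\sqrt t$. So (c) follows from \eqref{sharp} with $m=n-k$, $v=(r-\sqrt t)_+$ and $b=t+\sqrt t$, applied to each particle of generation $k$. The sum over these particles is dominated thanks to \eqref{rw2}.
\end{proof}

We finally bound from below the number $\mathcal N_n(y)=\#\{|u|=n:y_u\in[y-1,y]\}$. The corresponding growth rate for branching Brownian motion was found in \cite{CHL}.

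\begin{lemma}\label{lem:lower}
If the BRW is non-lattice, there is $c_0>0$ such that
\[
\lim_{y\to\infty}\limsup_{n\to\infty}\P\big(\mathcal N_n(y)<c_0Z_\infty y\e^y\big)=0.
\]
\end{lemma}

\begin{proof}
By a diagonal argument, it suffices to consider $y=y_n\to\infty$ with $y=o(\sqrt n)$. Let $k=\lfloor\delta y^2\rfloor$, with $\delta>0$ small. Let $\mathcal A$ be the set of $v$ in generation $n-k$ with $y_v=V_v-r\in(y,y+\sqrt k]$. By \eqref{meso} at time $n-k$,
\begin{equation}\label{massA}
\sum_{v\in\mathcal A}\e^{-y_v}=(c_*Z_\infty+\oP(1))(\sqrt\delta+\delta/2)\,y^2.
\end{equation}
For $v\in\mathcal A$, let $\Lambda_v$ be the sum of $\e^{-(V_u-V_v)}$ over the descendants $u$ of $v$ in generation $n$ such that
\[
y_u\in[y-1,y],\qquad\min_{n-k\le j\le n}V_{u_j}\ge V_v-y/4,\qquad\max_{n-k\le j<n}W^{u_j}\le\e^{y/4}.
\]
Decomposing $\Lambda_v^2$ according to the last common ancestor gives $\E^v[\Lambda_v^2]\le(k+1)\e^{y/2}$.

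For the first moment, we use the many-to-one lemma with marked steps. These are i.i.d.\ copies of a pair $(X,\eta)$ such that $\E[f(X,\eta)]=\E[\sum_{|u|=1}\e^{-V_u}f(V_u,\log W_1)]$. By \eqref{llt}, the first constraint has probability at least $c/\sqrt k$ for large $k$, with $c$ independent of $\delta$. If another constraint fails, then during one of the two halves of the $k$ steps, either the walk moves by more than $y/8$ from the start of this half, or some mark exceeds $y/4$. By Kolmogorov's inequality and \eqref{small}, this has probability at most $C\delta$. Given the steps of that half, the first constraint has probability at most $C/\sqrt k$ by \eqref{llt}. Hence $\E^v[\Lambda_v]\ge c/(2\sqrt k)$ if $\delta$ is small enough.

By \eqref{massA}, given $\cF_{n-k}$, the sum $\sum_{v\in\mathcal A}\e^{-y_v}\Lambda_v$ has mean at least $(cc_*Z_\infty/2+\oP(1))y$. Its conditional variance is at most $(k+1)\e^{-y/2}\sum_{v\in\mathcal A}\e^{-y_v}=\oP(1)$. As this sum is at most $\e^{1-y}\mathcal N_n(y)$, Chebyshev's inequality completes the proof.
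\end{proof}

\section{Proof of the theorems}\label{sec:proofs}

Given $\cF_n$, the number of atoms of $\cE_n$ in an interval is a sum of independent Bernoulli variables. We use several times that it tends to infinity in probability as soon as its conditional mean does.

\subsection{BRW below the boundary case}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
We start with (ii). Take $\Psi(x)=L(x)/x^\gamma$ if $H(x)=O(L(x)/x^\gamma)$, and $\Psi(x)=H(x)+L(x)/x^\gamma$ otherwise. In the second case, the index of $H$ is at least $\alpha-\gamma$, so $\Psi$ has the same index as $H$ and is admissible. We have $a_n\sim wL(s)\int x^\alpha\rho_1(\dd x)$. So by \eqref{bn}, $a_n+b_n$ is of order $N$, and $\tilde m_n=O(\log n)$. We claim that, in probability,
\begin{equation}\label{low}
\min_{|u|=n}V_u+\tilde m_n\to\infty\qquad\text{and}\qquad\frac1{wL(s)}\sum_{|u|=n}\e^{-V_u}L(V_u+\tilde m_n)\ind{V_u<\epsilon s}\to0,
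\end{equation}
where the second limit is taken as $n\to\infty$ and then $\epsilon\to0$.

Let us first deduce the theorem from \eqref{low}. We have $L(x+\tilde m_n)/L(x)\to1$ uniformly in $x\ge\epsilon s$. So \eqref{low} and Proposition \ref{prop:far} give
\[
(a_n+b_n)^{-1}\sum_{|u|=n}\e^{-V_u}L(V_u+\tilde m_n)\to D\quad\text{in probability}.
\]
Lemma \ref{lem:lap} yields the convergence in (ii). If $H(x)=O(L(x)/x^\gamma)$, then $b_n/a_n$ is bounded by \eqref{bn}, and so is $\tilde m_n-m_n$.

For (iii), the conditional mean of $\cE_n([m_n,m_n+1])$ is at least $c\,a_n^{-1}\sum_{|u|=n}\e^{-V_u}L(V_u)\ind{V_u\ge s}$, and we apply Proposition \ref{prop:blow}.

For (i), we may assume by (iii) that $H(x)=O(L(x)/x^\gamma)$. Along a subsequence on which $b_n/a_n\to\lambda$, assertion (ii) shows that $\tau_{-m_n}\cE_n$ converges to a PPP$((1+\lambda)D\e^{-x}\dd x)$. This has the required law if and only if $\lambda=0$. By \eqref{bn}, $b_n/a_n\to0$ is equivalent to \eqref{cond}.

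It remains to prove \eqref{low}. Take $p=1$ if $\alpha>-1$, so that in all cases $p\ge1$, $p>-\alpha$ and $\E[X_-^p]<\infty$. The first passage time of $T$ above $y$ then has $p$-th moment $O(y^p)$ as $y\to\infty$ \cite[Chapter 3]{Gut}. By time reversal, for $y\ge1$,
\begin{equation}\label{passage}
\P(\uT_n\ge-A,\ T_n\le y)\le\P\big(\max_{j\le n}T_j\le y+A\big)\le C_A(y/n)^p.
\end{equation}
Fix $q$ with $\max(-\alpha,0)<q<p$. By \eqref{passage} and the many-to-one lemma,
\[
\P\big(\cS_A,\ \min_{|u|=n}V_u\le q\log n\big)\le C_An^{q-p}(\log n)^p\to0.
\]
As $\tilde m_n\ge(\alpha+o(1))\log n$, this gives the first part of \eqref{low}. It also shows that, with high probability, all the ratios $(V_u+\tilde m_n)/V_u$ lie in a fixed compact subset of $(0,\infty)$. In that case $L(V_u+\tilde m_n)\le CL(V_u)$. Finally, by \eqref{passage}, for large $n$,
\[
\E\Big[\sum_{|u|=n}\e^{-V_u}L(V_u)\ind{1\le V_u<\epsilon n};\cS_A\Big]\le C_A\sum_{1\le2^j\le2\epsilon n}L(2^j)(2^j/n)^p\le C_A\epsilon^{p+\alpha}L(n).
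\]
This proves the second part of \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Let $M_n^*$ be the supremum of the atoms of $\cE_n$. By assumption, $\P(M_n^*\le m_n'+x)$ tends to $G(x)=\E[\exp(-W_\infty\e^{-x})]$. By the branching property and the finiteness of the first generation,
\[
\P(M_{n+1}^*\le m_n'+x)\to\E\Big[\prod_{|u|=1}G(x+V_u)\Big]=G(x).
\]
As $G$ is strictly increasing, $m'_{n+1}-m'_n\to0$. Therefore $\P(M_{n+1}^*\ge\delta n)\to0$ for all $\delta>0$.

Suppose that $\E[\xi(0)^q]=\infty$ for some $q<1$. Then $\alpha\ge1$, so $L(x')\ge cL(x)$ for all $x'\ge x\ge0$. Fix $q'\in(q,1)$. There are arbitrarily large $x$ with $\P(\xi(0)>\e^x)\ge\e^{-q'x}$. For such $x$, let $n=\lceil q'x/(\mu-2\delta)\rceil$, where $\delta$ is so small that $x\ge(\mu+3\delta)n$ for large $x$.

By \eqref{bulk}, at least $(W_\infty+\oP(1))\e^{(\mu-\delta)n}$ particles of generation $n$ satisfy $|V_u-\mu n|\le\delta n$. As $\e^{-q'x}\ge\e^{-(\mu-2\delta)n}$, with high probability on survival one of them has $\xi^u(0)>\e^x$. Summing over its children $v$, we get
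\[
\sum_vF(V_v+\delta n)\ge c\,\e^{-V_u-\delta n}\xi^u(0)\ge c\,\e^{\delta n}.
\]
Hence $M_{n+1}^*\ge\delta n$ with high probability on survival, which is a contradiction. The last assertion of the theorem is proved in Section \ref{sec:ex}.
\end{proof}

\subsection{BRW in the boundary case}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Let $d=r+\tilde m_n$, so that $V_u+\tilde m_n=y_u+d$. By \eqref{an} and the divergence of $\int xL(x)\dd x$, we have $d\to\infty$. By Lemma \ref{lem:upper}, with high probability $y_u\ge-d/2$ for all $|u|=n$. This gives the first part of \eqref{low}.

\emph{Case $\alpha>-2$.} The deduction of (i)--(iii) from \eqref{low} in the proof of Theorem \ref{thm:sub} is valid in both regimes. So we only need the second part of \eqref{low}, knowing that $d=O(\log n)$. The function $f(y)=L(y+d)\ind{-d/2\le y\le\epsilon s}$ satisfies, for large $n$,
\[
\|f\|\le C\int_0^{2\epsilon s}xL(x)\,\dd x\le C\epsilon^{\alpha+2}nL(s).
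\]
Since $\e^{-V_u}=n^{-3/2}\e^{-y_u}$ and $w=n^{-1/2}$, the claim follows from \eqref{norm}.

\emph{Case $\alpha=-2$.} The function $\ell(x)=\int_0^xyL(y)\dd y$ is slowly varying, tends to infinity, and satisfies $x^2L(x)=o(\ell(x))$. Condition \eqref{cond} holds by Remark \ref{rem:auto}, so $b_n=o(wL(s))=o(a_n)$ and $d=\log\ell(s)+O(1)$. By Lemma \ref{lem:lap} and \eqref{an}, it suffices to show that
\begin{equation}\label{minus2}
\sum_{|u|=n}\e^{-y_u}L(y_u+d)=(c_*Z_\infty+\oP(1))\,\ell(s).
\end{equation}

We may assume that $L$ is continuous and non-increasing. Choose $t^+=o(s)$, with $t^+/s$ tending to $0$ so slowly that $d=o(t^+)$, $\ell(t^+)\sim\ell(s)$ and $nL(t^+)=o(\ell(s))$. The particles with $y_u>t^+$ contribute at most $n^{3/2}W_nL(t^+)$, which is $\oP(\ell(s))$ by \eqref{bulk}.

For the other particles, we replace $L(y+d)\ind{-d/2\le y\le t^+}$ by
\[
f(y)=L\big(d+\max(y,d)\big)\ind{0\le y\le t^+}.
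\]
The difference has norm $O(d^2)=o(\ell(s))$, so it is negligible by \eqref{norm}. As $L$ is bounded and integrable, $\int yf(y)\dd y=\ell(t^++d)+O(d^2)\sim\ell(s)$. The function $f$ is a mixture of the indicators of $[0,t]$, for $t\in[d,t^+]$. Hence there is a probability measure $\pi_n$ on $[d,t^+]$ such that
\[
\sum_{|u|=n}\e^{-y_u}f(y_u)=\Big(\int yf(y)\,\dd y\Big)\int2t^{-2}U_n(t)\,\pi_n(\dd t).
\]
Lemma \ref{lem:mix} now gives \eqref{minus2}.
\end{proof}

\subsection{BRW above the boundary case}

\begin{proof}[Proof of Theorem \ref{thm:super}]
Here $m_n=-r$ and $\cZ_n=\sum_{|u|=n}\delta_{-y_u}$. Assume first that $\E[Y_+\e^Y]<\infty$. Let $\phi\in\mathcal T$ vanish on $(-\infty,-B]$. The function $g_\phi$ is bounded and continuous, and $g_\phi(-y)\le CF(y-B)$. The function $f(y)=\e^yg_\phi(-y)$ therefore has finite norm and, for integer $K$,
\[
\|f\mathbf 1_{[K,\infty)}\|\le C\sum_{j\ge K}(j+1)\e^jF(j-B)\to0\quad\text{as }K\to\infty.
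\]
By Lemma \ref{lem:upper}, $\langle\cZ_n,g_\phi\rangle$ is tight, and the contribution of the atoms outside $[-K,K]$ tends to $0$ in probability as $n\to\infty$ and then $K\to\infty$. Applying Madaule's theorem to compactly supported truncations of $g_\phi$, we deduce that $\langle\cZ_n,g_\phi\rangle$ converges in law to $\langle\cZ_\infty,g_\phi\rangle$, and that this limit is a.s.\ finite. By \eqref{laplace},
\[
\E\big[\e^{-\langle\tau_{-m_n}\cE_n,\phi\rangle}\big]\to\E\big[\e^{-\langle\cZ_\infty,g_\phi\rangle}\big]=\E\big[\e^{-\sum_i\phi(z_i+Y_i)}\big].
\]
The finiteness of $\langle\cZ_\infty,g_\phi\rangle$ and the Borel--Cantelli lemma show that the limit has finitely many atoms on each right half-line.

Assume now that $\E[Y_+\e^Y]=\infty$. The conditional mean of $\cE_n([m_n,m_n+1])$ is $\int\mathcal N_n(y)\,\nu(\dd y)$. Let $\delta>0$, and let $K$ be such that the $\limsup$ in Lemma \ref{lem:lower} is at most $\delta$ for all $y\ge K$. Fix $K'>K$. By Fatou's lemma and Markov's inequality, with probability at least $1-2\delta-o(1)$, the set of $y\in[K,K']$ with $\mathcal N_n(y)<c_0Z_\infty y\e^y$ carries at most half of the mass of $y\e^y\nu(\dd y)$ on $[K,K']$. On this event,
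\[
\int\mathcal N_n(y)\,\nu(\dd y)\ge\frac{c_0}2Z_\infty\int_{[K,K']}y\e^y\,\nu(\dd y).
\]
The last integral tends to infinity with $K'$, which completes the proof.
\end{proof}

\subsection{Examples}\label{sec:ex}

Let $\gamma\in\{1,2\}$ and $\alpha>\gamma$. Set $\mu=1/10$ if $\gamma=1$, and $\mu=0$ if $\gamma=2$. As $L(x)/x^\gamma\to\infty$, we can choose $x_j\ge j^2$ so large that $k_j=\lceil\e^{x_j+j}/L(x_j)\rceil$ satisfies $k_jx_j^\gamma\e^{-x_j}\le1/20$ for all $j\ge1$.

Let $J$ be any random positive integer. The root has $k_J$ children with $V=x_J$, and two more children whose values of $V$ are independent Gaussian variables with mean $m$ and variance $v$. With $\epsilon_i=\E[k_Jx_J^i\e^{-x_J}]$, the parameters are given by
\[
2\e^{-m+v/2}=1-\epsilon_0,\qquad(m-v)(1-\epsilon_0)=\mu-\epsilon_1,
\]
and this system has a solution with $v>0$. Then $\kappa(1)=0$ and $\E[X]=\mu$. The first $k_J$ children contribute a bounded amount to $\sum_{|u|=1}(1+|V_u|^\gamma)\e^{-V_u}$. Hence \eqref{sub} holds if $\gamma=1$, and \eqref{crit} holds if $\gamma=2$. Their contribution to $\xi(x)$ is $k_JL(x_J)\e^{-x_J}\ind{x_J>x}$, where $k_jL(x_j)\e^{-x_j}$ is at least $\e^j$ and is equivalent to $\e^j$.

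If $\P(J=j)=2^{-j}$, then $\E[\xi(0)^q]=\infty$ for $q\in(\log2,1)$. With $\gamma=1$, this proves the last assertion of Theorem \ref{thm:no}. If $\P(J=j)=cj^{\beta-1}\e^{-j}$ with $\beta>0$, then $H(x)\sim cx^\beta/\beta$, because $x_j>x$ for all $j>\sqrt x$. In the latter example $\E[L(X_+)]=\infty$, and yet \eqref{cond} holds as soon as $\beta<\alpha-\gamma$.

\end{document}
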